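\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Bdr}{B_{\mathrm{dR}}}
\newcommand{\Bp}{B_{\mathrm{dR}}^{+}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
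\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{On the closure relations in $\Bun_G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a $p$-adic field. We give a short proof of Viehmann's theorem that the stack of $G$-bundles on the Fargues-Fontaine curve has as its topological space the Kottwitz set $B(G)$ with the order topology. We modify a bundle at one point along a single root subgroup, and show that this lowers the integral part of its Harder-Narasimhan vector by exactly one simple coroot. The theorem follows by iteration. The argument is uniform in $G$ and uses no dimension theory.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{intro}

In the work of Fargues and Scholze \cite{FS}, the local Langlands correspondence is studied through sheaves on the stack $\Bun_G$ of $G$-bundles on the Fargues-Fontaine curve. Such a sheaf is glued from its restrictions to the Harder-Narasimhan strata, so one wants to know which strata lie in the closure of a given one.

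Let $F$ be a finite extension of $\Q_p$, and let $G$ be any connected reductive group over $F$. A theorem of Fargues \cite{Fargues} says that the points of the topological space $|\Bun_G|$ are the bundles $\E_b$, where $[b]$ runs through the set $B(G)$ of $\sigma$-conjugacy classes in $G(\breve F)$. Each class has a Kottwitz point $\kappa_G(b)$ and a dominant Newton point $\nu_b$. One writes $[b']\leq [b]$, or $\E_{b'}\leq\E_b$, when the Kottwitz points agree and $\nu_b-\nu_{b'}$ lies in the rational cone spanned by the positive coroots. We call a subset of $B(G)$ open if together with $[b]$ it contains all $[b']\leq[b]$. The purpose of this paper is to give a simple proof of the following theorem, \cite[Thm.~1.1]{Viehmann}.

\begin{thm}[Viehmann]\label{thmmain}
For every $G$ as above, $[b]\mapsto \E_b$ is a homeomorphism from $B(G)$ onto $|\Bun_G|$. In particular, $\E_b$ lies in the closure of $\{\E_{b'}\}$ if and only if $[b']\leq [b]$.
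\end{thm}

The ``only if'' part is older. It is the semicontinuity of the Newton point, due to Kedlaya-Liu \cite{KL} and Scholze-Weinstein \cite{SW}, combined with the local constancy of the Kottwitz point, due to Fargues-Scholze \cite{FS}. Like \cite{Viehmann}, we take these two results as known. The problem is to construct the specializations.

For $\GL_n$ this was done by Hansen \cite{Hansen}, on the basis of the classification of extensions of vector bundles in \cite{BFH}. Viehmann's proof for general $G$ determines the generic Newton point in certain semi-infinite cells of the $\Bp$-Grassmannian \cite[Thm.~6.5]{Viehmann}. It reduces to superbasic classes and then bounds dimensions of diamonds by induction on the rank. It also needs an analysis of split parabolic reductions and Chai's results \cite{Chai} on the poset $B(G)$. A second proof is due to Gleason, Ivanov and Zillinger \cite{GIZ}. They develop a theory of meromorphic $G$-bundles, and use it to compare $|\Bun_G|$ with the space underlying the stack of $G$-isocrystals. The topology of the latter is known by work of Rapoport-Richartz \cite{RR} and He \cite[Thm.~2.12]{He}.

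Our proof needs none of these tools. We round the Harder-Narasimhan vector of a bundle $\E$ down to a lattice point $m(\E)$, and call $\E$ \emph{tight} if it has a Borel reduction of degree $m(\E)$ (after passing to the quasi-split adjoint group). Let $\E$ be tight, and let $\alpha$ be a simple root at which its Harder-Narasimhan vector has a break. We reglue $\E$ at one point of the curve by the element $u_{-\alpha}(t/\xi)$ of the root subgroup, where $\xi$ is a local parameter. For small $t\neq 0$, the new bundle $\E^t$ is at most $\E$ by semicontinuity. On the other hand, an identity of $2\times 2$ matrices gives it a Borel reduction of degree $m(\E)-\alpha^\vee$. These two bounds leave only two possibilities: either $\E^t\cong\E$, or $\E^t$ is tight with $m(\E^t)=m(\E)-\alpha^\vee$. In the first case $t$ is the residue of a section of a fixed vector bundle without positive slopes. This confines $t$ to a finite-dimensional $F$-vector space, so the second case occurs for arbitrarily small $t$.

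By repeating this step, one reaches every bundle below a tight one. Every bundle lies below one that is induced from the maximal torus, and which is tight for trivial reasons. Thus the same induction shows that all bundles are tight and proves the theorem.

Several ingredients come from earlier work. The rounding is, up to conventions, the best integral approximation of Hamacher and Viehmann \cite[2.1]{HV}. The idea of using Beauville-Laszlo modifications with Borel reductions of this degree, and of changing the degree by one simple coroot, is Viehmann's \cite[6]{Viehmann}. The matrix identity is the one behind the closure relations of semi-infinite cells \cite[3]{MV}. The convexity argument in Lemma \ref{lemorder} is classical, compare \cite{Chai} and \cite[3]{FM}. Friedman and Morgan \cite{FM} proved the analogue of Theorem \ref{thmmain} for complex curves of genus one, and one step of their proof also uses elementary modifications of $G$-bundles. What we add is the residue argument of Proposition \ref{propkey}, and the descending induction that carries the Borel reduction along. Together they replace the computation of generic Newton points. The further results of \cite{Viehmann}, on weak admissibility and on classical points, are not considered here.

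\section{Background}

\subsection{Notation}\label{secnot}
Let $\pi$ be a uniformizer of $F$, let $\Fb$ be an algebraic closure with Galois group $\Gamma$, and let $C$ be the completion of $\Fb$. As usual, $\breve F\subset C$ is the completed maximal unramified extension, with Frobenius $\sigma$.

We write $H$ for the quasi-split inner form of the adjoint group $G_{\ad}$, and choose a maximal torus and a Borel subgroup $T\subseteq B\subseteq H$ over $F$. Let $\Delta$ be the set of absolute simple roots and $I$ the set of $\Gamma$-orbits in $\Delta$. The standard basis of $\Q^I$ is denoted by $(e_i)$. For $i\in I$, let $\omega_i\in X^*(T)_{\Q}$ be the sum of the fundamental weights belonging to the roots in $i$. It is $\Gamma$-invariant, and $\langle\omega_i,\alpha^\vee\rangle=\delta_{ij}$ for $\alpha\in j$.

Fix $n\geq 1$ such that all $n\omega_i$ are characters of $T$. Since $H$ is quasi-split, the irreducible representation $V_i$ of highest weight $n\omega_i$ is defined over $F$, and so is its highest weight line $\ell_i$. The stabilizer of $\ell_i$ is the standard parabolic subgroup $P_i$ whose standard Levi factor $M_i$ has simple roots $\Delta\setminus i$.

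\subsection{Bundles on the Fargues-Fontaine curve}\label{secknown}
Let $X$ be the algebraic Fargues-Fontaine curve for $F$ and $C^\flat$. The untilt $C$ defines a closed point $\infty$ of degree one. Its completed local ring is $\Bp$, with residue field $C$, uniformizer $\xi$ and fraction field $\Bdr$. By Hensel's lemma, $\Bp$ is an $\Fb$-algebra. All bundles are bundles on $X$. If $\E$ is a torsor under an algebraic group and $V$ is a representation, then $\E(V)$ denotes the associated vector bundle.

We use the following known results.

\smallskip
\noindent (A) \emph{Vector bundles} \cite[Thm.~8.2.10]{FF}. Every vector bundle $\cV$ is a direct sum of stable bundles $\cO(\lambda)$ of slopes $\lambda\in\Q$. The largest slope $\mu_{\max}(\cV)$ that occurs is the maximal slope of a non-zero subsheaf. We have $H^0(X,\cO)=F$, and $H^0(X,\cO(\lambda))=0$ for $\lambda<0$. In particular, $H^0(X,\cV)$ is finite-dimensional over $F$ if $\mu_{\max}(\cV)\leq 0$.

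\smallskip
\noindent (B) \emph{$G$-bundles} \cite[Thm.~5.1]{Fargues}, \cite[III.2]{FS}. The map $[b]\mapsto\E_b$ identifies $B(G)$ with the set of isomorphism classes of $G$-bundles on $X$, and with the set $|\Bun_G|$. The slopes of $\E_b(V)$ are the negatives of the slopes of the isocrystal $(V_{\breve F},b\sigma)$. We put $\kappa(\E_b)=\kappa_G(b)\in\pi_1(G)_\Gamma$.

\smallskip
\noindent (C) \emph{The set $B(G)$} \cite{Kottwitz1}, \cite{Kottwitz2}, \cite[1]{RR}. The Kottwitz point and the Newton point are functorial in $G$, have the same image in $\pi_1(G)_\Gamma\otimes\Q$, and together determine the class. For a torus, the Kottwitz map is bijective. Every class in $B(H)$ has a representative $b$ whose Newton homomorphism is $-v$ for a dominant $v\in X_*(T)_\Q^\Gamma$, and such a $b$ lies in the centralizer of $v$ \cite[6]{Kottwitz1}.

\smallskip
\noindent (D) \emph{Semicontinuity} \cite[Thm.~7.4.5]{KL}, \cite[Cor.~22.5.1]{SW}, \cite[Thm.~III.2.7]{FS}. The map $\kappa$ is locally constant on $|\Bun_G|$, and for every $\E$ the set $\{\E'\mid\E'\geq\E\}$ is closed.

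\smallskip
Let $\F\cong\E_b$ be an $H$-bundle, with $b$ and $v$ as in (C). We call $v(\F)=v$ its Harder-Narasimhan vector. It equals $-w_0(\nu_b)$, where $w_0$ is the longest element of the Weyl group. We put $v_i(\F)=\langle\omega_i,v\rangle$, and call $i\in I$ a \emph{break} of $\F$ if $\langle\alpha,v\rangle>0$ for $\alpha\in i$.

Let $M=H$, or let $M=M_i$ for a break $i$. Then $b\in M(\breve F)$, so $b$ defines a reduction $\F_M$ of $\F$ to $M$. By (B), for every representation $V$ of $M$,
\begin{equation}\label{eqslopes}
\text{the slopes of $\F_M(V)$ are the $\langle\chi,v\rangle$, for $\chi$ a weight of $V_{\Fb}$.}
\end{equation}
In particular, for all $i\in I$ we have
\begin{equation}\label{eqmumax}
\mu_{\max}(\F(V_i))=n\,v_i(\F).
\end{equation}

\subsection{Adjoint groups and inner twists}\label{secad}
Choose $b_0\in G_{\ad}(\breve F)$ with trivial Newton point such that $H$ is the twist of $G_{\ad}$ by $b_0$. This is possible because $H^1(F,G_{\ad})$ is the set of classes in $B(G_{\ad})$ with trivial Newton point. If $G=H$, we take $b_0=1$. To a $G$-bundle $\E$ we attach the $H$-bundle
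$$\overline{\E}=\mathcal{I}som(\E_{b_0},\E\times^G G_{\ad}),$$
see \cite[III.4]{FS}. On classes this is the map $[b]\mapsto[b_{\ad}b_0^{-1}]$. It projects the Newton point to the adjoint group. It also projects the Kottwitz point, and then translates it by a constant \cite[3]{Kottwitz2}. We define $v(\E)$, $v_i(\E)$ and the breaks of $\E$ to be those of $\overline\E$.

Suppose that $\kappa(\E')=\kappa(\E)$. Then $\kappa(\overline{\E'})=\kappa(\overline\E)$. By (C), the Newton points of $\E$ and $\E'$ differ by a $\Gamma$-invariant element of the span of the coroots, so they can be compared in the adjoint group. As $-w_0$ permutes the simple coroots, we obtain
\begin{equation}\label{eqorder}
\E'\leq\E\quad\Longleftrightarrow\quad v_i(\E')\leq v_i(\E)\ \text{ for all } i\in I.
\end{equation}

\subsection{Modifications}\label{secmod}
Let $Q$ be a linear algebraic group over $F$ and $\E$ a $Q$-bundle. Since $\Bp$ is strictly henselian, $\E$ has a section $\tau$ over $\Spec\Bp$. For $g\in Q(\Bdr)$, Beauville-Laszlo gluing yields a $Q$-bundle $\E[g]$ which equals $\E$ on $X\setminus\{\infty\}$ and of which $\tau g$ is a section over $\Spec\Bp$. Concretely, $\tau$ identifies the completed stalk of $\E(V)$ at $\infty$ with $V\otimes\Bp$, and $\E[g](V)$ is obtained by replacing this lattice by $g(V\otimes\Bp)$. For fixed $\tau$, the bundle $\E[g]$ only depends on the coset $gQ(\Bp)$. The construction commutes with extension of the structure group. For $Q=G$ it can be carried out in families, and defines a morphism $\Gr_{G,C}\to\Bun_G$ from the $\Bp$-Grassmannian, see \cite[19]{SW} and \cite[III.3]{FS}.

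\begin{lemma}\label{lemfamily}
Let $\E$ be a $G$-bundle, and fix a section of $\overline\E$ over $\Spec\Bp$. Let $u:\mathbb G_a\to H_{\Fb}$ parametrize a root subgroup. Then there are $G$-bundles $\E^t$ for $t\in\Fb$ with $\E^0=\E$ and $\overline{\E^t}\cong\overline\E[u(t/\xi)]$, such that the map $\Fb\to|\Bun_G|$, $t\mapsto\E^t$, is continuous for the $p$-adic topology.
\end{lemma}

\begin{proof}
Choose also a section of $\E$ over $\Spec\Bp$. The two sections identify the automorphism group schemes of $\E$ and $\overline\E$ over $\Bp$ with $G$ and $H$. The functor $\E\mapsto\overline\E$ therefore induces a homomorphism $q:G_{\Bp}\to H_{\Bp}$. It is the quotient by the center, and $\overline{\E[g]}\cong\overline\E[q(g)]$. A central quotient is an isomorphism on root subgroups, so $u=q\circ\tilde u$ for a homomorphism $\tilde u:\mathbb G_a\to G_{\Bp}$. We put $\E^t=\E[\tilde u(t/\xi)]$.

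Let $R$ be a perfectoid $C$-algebra. For $t\in\Bp(R)$, the coset $\tilde u(t/\xi)G(\Bp(R))$ only depends on the image of $t$ in $\Bp(R)/\xi=R$. We obtain morphisms $(\mathbb A^1_C)^\diamond\to\Gr_{G,C}\to\Bun_G$. The map $t\mapsto\E^t$ is the composite of the continuous maps $\Fb\to|\mathbb A^1_C|=|(\mathbb A^1_C)^\diamond|\to|\Bun_G|$, where $\mathbb A^1_C$ is the adic affine line.
\end{proof}

\section{Newton points and Borel reductions}

\subsection{Integral parts}
Let $\E$ be a $G$-bundle, and let $\lambda\in X_*(T)$ be a lift of $-\kappa(\overline\E)\in\pi_1(H)_\Gamma$. Since $\omega_i$ is $\Gamma$-invariant and integral on coroots, the coset $\langle\omega_i,\lambda\rangle+\Z\subset\Q$ only depends on $\kappa(\E)$.

\begin{definition}\label{defm}
Let $m_i(\E)$ be the element of $\langle\omega_i,\lambda\rangle+\Z$ with
$$m_i(\E)\leq v_i(\E)<m_i(\E)+1,$$
and let $m(\E)=(m_i(\E))_i\in\Q^I$.
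\end{definition}

For $\GL_r$, this records the highest lattice points on or below the Harder-Narasimhan polygon.

\begin{lemma}\label{lemorder}
\begin{enumerate}
\item If $i$ is a break of $\E$, then $m_i(\E)=v_i(\E)$.
\item If $\kappa(\E')=\kappa(\E)$, the following are equivalent.
\begin{enumerate}
\item $\E'\leq\E$.
\item $m_i(\E')\leq m_i(\E)$ for all $i\in I$.
\item $m_i(\E')\leq m_i(\E)$ for all breaks $i$ of $\E'$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), represent $\overline\E$ by $b\in M_i(\breve F)$ as in Section \ref{secknown}, and take for $\lambda$ a lift of $-\kappa_{M_i}(b)$. Then $\lambda$ and $v(\E)$ have the same image in $\pi_1(M_i)_\Gamma\otimes\Q$. As $\omega_i$ factors through this quotient, $v_i(\E)=\langle\omega_i,\lambda\rangle$.

In (2), the implication (a)$\Rightarrow$(b) follows from \eqref{eqorder}, and (b)$\Rightarrow$(c) is trivial. Assume (c), and let $v=v(\E)$ and $v'=v(\E')$. Write $v'-v=y-z$, where $y$ and $z$ are non-negative combinations of disjoint sets of simple coroots. For $\alpha\in i$, the coefficient of $\alpha^\vee$ in $v'-v$ is $(v_i(\E')-v_i(\E))/|i|$. By (1) and (c), it is at most $0$ if $i$ is a break of $\E'$. Hence $y$ only involves coroots $\alpha^\vee$ with $\langle\alpha,v'\rangle=0$. For a Weyl-invariant scalar product we thus have $(y,v')=0$. Moreover $(y,v)\geq0$ as $v$ is dominant, and $(y,z)\leq0$ as distinct simple coroots have non-positive scalar product. Therefore
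$$(y,y)=(y,v')-(y,v)+(y,z)\leq 0.$$
So $y=0$, and (a) follows from \eqref{eqorder}.
\end{proof}

The lemma allows us to restate semicontinuity in the form that we need.

\begin{cor}\label{corcont}
For every $\E$, the set $\{\E'\mid\E'\leq\E\}$ is open in $|\Bun_G|$.
\end{cor}

\begin{proof}
By (D), the set $\Omega$ of points with Kottwitz point $\kappa(\E)$ is open. Dominance gives $v_i\geq0$, hence $m_i>-1$. So by Lemma \ref{lemorder}, $m$ embeds the poset $\Omega$ into a translate of $\mathbb N^I$. Every subset of $\mathbb N^I$ has only finitely many minimal elements (Dickson's lemma). Thus $\{\E'\in\Omega\mid\E'\nleq\E\}$ is a finite union of sets $\{\E'\mid\E'\geq\E''\}$, and is closed by (D).
\end{proof}

\subsection{Tight bundles}
Let $\F_B$ be a reduction of an $H$-bundle $\F$ to $B$. Its \emph{degree} is the vector $d(\F_B)\in\Q^I$ with entries $d_i(\F_B)=\frac1n\deg\F_B(\ell_i)$. Since $\F_B(\ell_i)$ is a line subbundle of $\F(V_i)$, equation \eqref{eqmumax} gives
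\begin{equation}\label{eqcomp}
d_i(\F_B)\leq v_i(\F)\quad\text{for all } i\in I.
\end{equation}

\begin{definition}
A $G$-bundle $\E$ is \emph{tight} if $\overline\E$ has a reduction to $B$ of degree $m(\E)$.
\end{definition}

Since $m(\E)=m(\overline\E)$, the $G$-bundle $\E$ is tight if and only if the $H$-bundle $\overline\E$ is.

\begin{lemma}\label{lemstart}
For every $H$-bundle $\F$ there is a tight $H$-bundle $\F'\geq\F$.
\end{lemma}

\begin{proof}
Let $\lambda\in X_*(T)$ lift $-\kappa(\F)$. After adding a large multiple of the sum of the positive coroots, $\lambda$ is dominant and $\langle\omega_i,\lambda\rangle\geq v_i(\F)$ for all $i$. Choose $b\in T(\breve F)$ such that $\kappa_T(b)$ is the class of $-\lambda$, and let $\F'_B$ and $\F'$ be the $B$-bundle and the $H$-bundle defined by $b$. Then $\kappa(\F')=\kappa(\F)$, and $v(\F')$ is the Galois average of $\lambda$. Hence $d_i(\F'_B)$, $v_i(\F')$ and $m_i(\F')$ are all equal to $\langle\omega_i,\lambda\rangle$. So $\F'$ is tight, and $\F'\geq\F$ by \eqref{eqorder}.
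\end{proof}

\section{The topology of $\Bun_G$}

\subsection{Modifications along a simple root}
Let $j\in I$ and $\alpha\in j$. Let $\varphi:\SL_2\to H_{\Fb}$ be a homomorphism attached to $\alpha$. Thus $\varphi$ maps upper triangular matrices to $B$, and $\mathrm{diag}(a,a^{-1})$ to $\alpha^\vee(a)$. The root subgroup for $-\alpha$ is parametrized by $u(y)=\varphi\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)$.

\begin{prop}\label{propkey}
Let $\F$ be an $H$-bundle having $j$ as a break, and let $\F_B$ be a reduction to $B$ with $d_j(\F_B)=v_j(\F)$. Then there are a section $\tau$ of $\F$ over $\Spec\Bp$ and a finite-dimensional $F$-subspace $Z\subset C$ such that for all $t\in\Fb\setminus Z$, the modification $\F^t=\F[u(t/\xi)]$ has the following properties.
\begin{enumerate}
\item $\F^t$ has a reduction to $B$ of degree $d(\F_B)-e_j$.
\item $v_j(\F^t)<v_j(\F)$.
\end{enumerate}
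\end{prop}

\begin{proof}
We abbreviate $V=V_j$, $M=M_j$ and $D=n\,v_j(\F)$. Let $\F_M$ be the reduction from Section \ref{secknown}. Each weight of $V$ has the form $n\omega_j-\sum_{\beta\in\Delta}c_\beta\beta$ with integers $c_\beta\geq0$. Sorting the weights by $k=\sum_{\beta\in j}c_\beta$ gives a decomposition $V=\bigoplus_{k\geq0}V^k$ into representations of $M$ over $F$. Here $V^0=\ell_j$, because the root vectors for $-\beta$ with $\beta\in\Delta\setminus j$ annihilate $\ell_j$. Put $\cL=\F_M(V^0)$. As $j$ is a break, \eqref{eqslopes} shows that
\begin{equation}\label{eqgap}
\deg\cL=D,\quad\text{and all slopes of $\F_M(V^k)$ are less than $D$ for $k\geq1$.}
\end{equation}

\smallskip
\noindent{\it Step 1. The reductions $\F_B$ and $\F_M$ have a common section $\tau$ over $\Spec\Bp$.}

The line subbundle $\F_B(\ell_j)$ of $\F(V)=\bigoplus_k\F_M(V^k)$ has degree $D$. By \eqref{eqgap}, its projections to the summands with $k\geq1$ vanish, so it equals $\cL$. Choose sections $\tau_B$ of $\F_B$ and $\tau_M$ of $\F_M$ over $\Spec\Bp$, and write $\tau_B=\tau_Mh$ with $h\in H(\Bp)$. Then $h$ stabilizes $\ell_j\otimes\Bp$, and hence lies in $P_j(\Bp)$. Write $h=h_1h_2$ with $h_1$ in $M$ and $h_2$ in the unipotent radical of $P_j$, which is contained in $B$. We take $\tau=\tau_Mh_1=\tau_Bh_2^{-1}$.

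\smallskip
\noindent{\it Step 2. Assertion (1) holds for all $t\neq0$.}

Let $y=t/\xi$, so that $y^{-1}$ is a uniformizer of $\Bp$. The identity
$$\begin{pmatrix}1&0\\y&1\end{pmatrix}=\begin{pmatrix}y^{-1}&1\\0&y\end{pmatrix}\begin{pmatrix}0&-1\\1&y^{-1}\end{pmatrix}$$
shows that $u(y)\in gH(\Bp)$ for a $\Bdr$-valued point $g$ of $B$ whose image in $T$ is $\alpha^\vee(y^{-1})$. As $\tau$ is a section of $\F_B$, the bundle $\F^t=\F[g]$ has the reduction $\F_B[g]$. The element $g$ acts trivially on $\ell_i$ for $i\neq j$, and by $y^{-n}$ on $\ell_j$. Thus $\deg\F_B[g](\ell_i)=\deg\F_B(\ell_i)-n\delta_{ij}$.

\smallskip
\noindent{\it Step 3. Definition of $Z$.}

Write $u(y)=\exp(yY)$ for a root vector $Y$. It maps $V^k_{\Fb}$ to $V^{k+1}_{\Fb}$. Its restriction $Y_0\in\Hom(V^0,V^1)\otimes\Fb$ is non-zero because $\langle n\omega_j,\alpha^\vee\rangle>0$. The vector bundle
$$\cW=\mathcal Hom(\cL,\F_M(V^1))$$
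has only negative slopes by \eqref{eqgap}. As $\tau$ is a section of $\F_M$, it identifies the completed stalk of $\cW$ at $\infty$ with $\Hom(V^0,V^1)\otimes\Bp$. Let $\cW^+\supset\cW$ be the vector bundle obtained by adjoining $\xi^{-1}Y_0$ to this lattice. The quotient $\cW^+/\cW=C\cdot\xi^{-1}Y_0$ has length one, and we get an $F$-linear map
$$\mathrm{res}:H^0(X,\cW^+)\longrightarrow C.$$
Let $Z$ be its image. If $\cV\subseteq\cW^+$ is a non-zero subsheaf, then $\deg(\cV\cap\cW)$ is a negative integer, and hence $\deg\cV\leq\deg(\cV\cap\cW)+1\leq0$. Thus $\mu_{\max}(\cW^+)\leq0$, and $Z$ is finite-dimensional over $F$ by (A).

\smallskip
\noindent{\it Step 4. If $v_j(\F^t)\geq v_j(\F)$, then $t\in Z$.}

The element $u(t/\xi)$ preserves the filtration of $V\otimes\Bdr$ given by the subspaces $\bigoplus_{l\geq k}V^l$, and acts trivially on the graded pieces. Hence $\F^t(V)$ is filtered by subbundles, and the graded pieces are still the $\F_M(V^k)$. In particular there is an exact sequence
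\begin{equation}\label{eqext}
0\longrightarrow\cK\longrightarrow\F^t(V)\longrightarrow\cL\longrightarrow0,
\end{equation}
in which $\mu_{\max}(\cK)<D$ by \eqref{eqgap}.

By our assumption and \eqref{eqmumax}, $\F^t(V)$ has a subbundle $\cS$ of some rank $r\geq1$ and of degree at least $rD$. It is not contained in $\cK$. Its image in $\cL$ is therefore a line bundle, of degree at most $D$. So $\cS\cap\cK$ has rank $r-1$ and degree at least $(r-1)D$, which forces $r=1$. Now $\cS\to\cL$ is a non-zero map of line bundles with $\deg\cS\geq\deg\cL$, hence an isomorphism. Its inverse is a splitting $s:\cL\to\F^t(V)$ of \eqref{eqext}.

On $X\setminus\{\infty\}$ we have $\F^t(V)=\bigoplus_k\F_M(V^k)$. There we can write $s=(\mathrm{id},s_1,s_2,\dotsc)$, where $s_1$ is a section of $\cW$. Regularity of $s$ at $\infty$ means that
$$\exp(-t\xi^{-1}Y)\circ s\in\Hom(V^0,V)\otimes\Bp.$$
The component of this element in $\Hom(V^0,V^1)\otimes\Bp$ is $s_1-t\xi^{-1}Y_0$. Thus $s_1$ is a global section of $\cW^+$ with $\mathrm{res}(s_1)=t$. Hence $t\in Z$, and (2) follows.
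\end{proof}

\begin{cor}\label{corstep}
Let $\E$ be a tight $G$-bundle and let $j$ be a break of $\E$. Then every open neighborhood $\cU$ of $\E$ in $|\Bun_G|$ contains a tight bundle $\E^-$ with $\kappa(\E^-)=\kappa(\E)$ and $m(\E^-)=m(\E)-e_j$.
\end{cor}

\begin{proof}
By Corollary \ref{corcont} we may assume that all points of $\cU$ are $\leq\E$. Let $\F_B$ be a reduction of $\F=\overline\E$ of degree $m(\E)$. By Lemma \ref{lemorder}(1) we have $d_j(\F_B)=v_j(\F)$, so Proposition \ref{propkey} provides $\tau$ and $Z$. Let $(\E^t)$ be the family that Lemma \ref{lemfamily} associates with $\tau$ and $u$.

Since $\Fb$ has infinite dimension over $F$, there is a $t\in\Fb\setminus Z$. After multiplying it by a high power of $\pi$, we have in addition $\E^t\in\cU$. Let $\E^-=\E^t$. Then $\E^-\leq\E$, and in particular the Kottwitz points agree. By Proposition \ref{propkey}(1), $\overline{\E^-}$ has a reduction to $B$ of degree $m(\E)-e_j$. From \eqref{eqcomp}, \eqref{eqorder} and Proposition \ref{propkey}(2) we get
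\begin{align*}
m_i(\E)&\leq v_i(\E^-)\leq v_i(\E)<m_i(\E)+1\qquad\text{for } i\neq j,\\
m_j(\E)-1&\leq v_j(\E^-)<v_j(\E)=m_j(\E).
\end{align*}
By Definition \ref{defm}, this says that $m(\E^-)=m(\E)-e_j$. The above reduction then shows that $\E^-$ is tight.
\end{proof}

\begin{ex}
Let $G=\GL_2$ and $\E=\cO(a)\oplus\cO$ with an integer $a\geq1$. Then $\cW=\cO(-a)$ and $\cW^+\cong\cO(1-a)$. For $a\geq2$ we have $Z=0$ and $\E^-\cong\cO(a-1)\oplus\cO(1)$. For $a=1$, the space $Z$ is an $F$-line and $\E^-\cong\cO(\frac12)$. In this case the new Borel reduction is a line subbundle $\cO\subset\cO(\frac12)$.
\end{ex}

\subsection{Closure relations}

\begin{prop}\label{propdescent}
Let $\E$ be a tight $G$-bundle, let $\cU$ be an open neighborhood of $\E$, and let $\E'\leq\E$. Then $\E'$ is tight and lies in $\cU$.
\end{prop}

\begin{proof}
By Lemma \ref{lemorder}(2), the differences $m_i(\E)-m_i(\E')$ are non-negative integers. We argue by induction on their sum. If $\E'\cong\E$, there is nothing to prove. Otherwise $\E\nleq\E'$, so by Lemma \ref{lemorder}(2) there is a break $j$ of $\E$ with $m_j(\E)>m_j(\E')$. Let $\E^-\in\cU$ be the tight bundle given by Corollary \ref{corstep}. Then $m_i(\E')\leq m_i(\E)-\delta_{ij}=m_i(\E^-)$ for all $i$, hence $\E'\leq\E^-$ by the same lemma. The sum has dropped by one, and the induction hypothesis applies to $\E^-$.
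\end{proof}

\begin{cor}\label{cortight}
Every $G$-bundle is tight.
\end{cor}

\begin{proof}
It suffices to treat $H$-bundles. For these, combine Lemma \ref{lemstart} with Proposition \ref{propdescent} for the group $H$ and $\cU=|\Bun_H|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $\cU\subseteq|\Bun_G|$ be a subset. If $\cU$ is open, then by Corollary \ref{cortight} and Proposition \ref{propdescent} it contains with each $\E$ all $\E'\leq\E$. Conversely, a subset with this property is a union of sets $\{\E'\mid\E'\leq\E\}$, and is open by Corollary \ref{corcont}. So the bijection of (B) identifies the open subsets of $B(G)$ with those of $|\Bun_G|$.
\end{proof}

\begin{remark}
Two known results come out of the argument instead of entering it. The first is Corollary \ref{cortight}, which can also be read off from \cite[Thm.~6.5]{Viehmann}. The second is a form of Chai's length formula \cite[Thm.~7.4]{Chai}. Indeed, if $\E'<\E$ are adjacent in the partial order, then $\E'\cong\E^-$ in the proof of Proposition \ref{propdescent}. Hence for any $\E'\leq\E$, all maximal chains from $\E'$ to $\E$ have length $\sum_i(m_i(\E)-m_i(\E'))$.
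\end{remark}

\end{document}
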